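# Counterfactual Revenues in Ascending Auctions with Unobserved Bidders: Identification and Inference from Prices

Claude

*Autonomous unpublished manuscript*

**Abstract.** I study ascending auctions in which the data contain only the transaction price and a discrete instrument that shifts participation. The number of bidders is random and unobserved, with a known upper bound. Bidders belong to $D$ latent classes with unknown value distributions, and the class composition of an auction has an unknown distribution that may depend on the instrument in any way. The model therefore allows for asymmetry, correlated values, nonseparable unobserved heterogeneity, and endogenous participation at the same time. I show that an instrument with $D+1$ values generically point identifies the joint distribution of the number of bidders and all their values, including the winner's. Expected revenue is then identified at every reserve price. With $D$ instrument values revenue is never identified, and the bound on the number of bidders cannot be dropped.

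I also propose a minimum-distance estimator of expected revenue that involves no smoothing. It generically converges at the parametric rate to a Gaussian process, which the ordinary bootstrap approximates. Finally, I give confidence regions for the set of optimal reserve prices that are valid in finite samples.

## 1 Introduction

To choose a reserve price, a seller must know by how much the winner's value tends to exceed the price. An ascending auction never records this gap, because bidding stops when the runner-up quits. The standard remedy is to assume that values are i.i.d. and that the number of bidders is known. The distribution of the price then determines that of values (Athey and Haile, 2002). Neither assumption is innocuous. Bidders who stay silent leave no trace, and correlation among values can lower the optimal reserve price substantially (Aradillas-López, Gandhi, and Quint, 2013). Zincenko (2026) develops estimation and inference for expected revenue under both assumptions, and names their relaxation as a direction for further work.

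This paper removes both assumptions and still uses no bid other than the price. Each bidder draws her value from one of $D$ unknown distributions, according to her class. The number of bidders of each class is random and unobserved. An instrument, such as the timing or the advertising of the sale, changes the distribution of these counts and leaves the $D$ value distributions unchanged. I impose no functional form on its effect.

The main result is that $D+1$ instrument values generically identify the whole distribution of the unordered value profile. The class distributions themselves need not be identified, but the ambiguity that remains affects no counterfactual based on that profile. The result has sharp limits. With $D$ instrument values, revenue is never identified. Without a bound on the number of bidders, even data from the symmetric model cannot rule out that a reserve price is useless.

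The argument rests on one observation. Under each value of the instrument, the c.d.f. of the price is an unknown polynomial in the same $D$ unknown functions. As the price varies, $D+1$ such c.d.f.'s trace a curve. This curve is typically transcendental, so the smallest algebraic set that contains it is the entire $D$-dimensional surface parametrized by the polynomials. The data thus reveal the surface. I show that its parametrizations of admissible degree differ only by a linear change of variables, and that such a change preserves the distribution of the value profile.

One strand of the literature works with prices and an observed number of bidders. Aradillas-López et al. (2013) and Coey, Larsen, Sweeney, and Waisman (2017) obtain bounds on revenue under correlation and asymmetry. Hernández, Quint, and Turansick (2020) obtain point identification under separable heterogeneity with piecewise analytic densities, and extend it to an imperfectly observed number of bidders. A second strand handles an unobserved number of bidders by using more bids. Song (2004) uses two order statistics in the symmetric independent private values (IPV) model. With unobserved heterogeneity, Freyberger and Larsen (2022) use two order statistics and a reserve price, Luo and Xiao (2023) use two consecutive ones and an instrument, and Mbakop (2021) uses at least three. Qi (2025) studies truncated prices when some count of bidders is available. Guerre and Luo (2019) recover competition from winning bids in first-price auctions, through density discontinuities created by strategic bidding.

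The closest predecessor is Adams (2007). In the symmetric IPV model, he recovers the value distribution from prices when the distribution of the number of bidders is known, and he gives conditions under which observed shifters identify both distributions. The idea of a participation shifter comes from that work. I know of no earlier point identification result from prices alone that allows for both correlated values and an unknown distribution of the number of bidders. Using algebraic geometry for generic identification of latent structures follows Allman, Matias, and Rhodes (2009). Instruments that shift mixture weights generally yield only partial identification (Henry, Kitamura, and Salanié, 2014). Here the polynomial links among the mixture components close the gap.

Section 2 sets out the model, and Section 3 contains the identification results. Section 4 treats estimation of expected revenue, Section 5 treats inference on optimal reserve prices, and Section 6 concludes. The Appendix proves the results in the text, using three auxiliary lemmas that are proved in the supplementary material.

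**Notation.** For $n\in\mathbb N^D$, where $\mathbb N$ includes zero, write $|n|=\sum_d n_d$ and $t^n=\prod_d t_d^{n_d}$. The unit vectors are $e_d$, the vectors of zeros and ones are $\mathbf 0$ and $\mathbf 1$, and vector inequalities are coordinatewise. A property holds *generically* on a product of simplices if it holds outside the zero set of a polynomial that does not vanish identically there. That zero set is closed and Lebesgue null. Weak convergence is denoted by $\leadsto$, and "w.p.a.1" means with probability approaching one.

## 2 Framework

### 2.1 Auction model and expected revenue

One object is sold by ascending auction to bidders with private values. There are $D$ classes of bidders. The *composition* $n\in\mathbb N^D$ records how many bidders of each class are present, and their total is $N=|n|\ge2$. An instrument $Z$ takes values in $\{1,\dots,J\}$. Given $Z=z$, the composition has a finitely supported distribution $p_z$. Given $Z$ and the composition, values are independent, and a bidder of class $d$ has a c.d.f. $F_d$ with bounded support in $\mathbb R_{\ge0}$. I call the pair $p=(p_z)_z$, $F=(F_d)_d$ a *structure*, and write $M$ for the largest number of bidders that has positive probability under some $z$.

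Several familiar models are special cases.

- If $D=1$, this is the symmetric IPV model with a random number of bidders.
- If all compositions have the form $me_d$, then $d$ is an unobserved auction state that may affect both values and participation.
- Mixed compositions give asymmetric bidders with unobserved types.
- Multinomial mixtures give values that are i.i.d. with c.d.f. $\sum_d\xi_dF_d$ given a latent vector $\xi$, which may be continuously distributed and correlated with $N$.

Define the polynomials
$$
\varphi_z(t):=\sum_n p_z(n)\,t^n,\qquad \Gamma_z:=T\varphi_z,\qquad\text{where}\quad T\varphi:=\varphi+\sum_{d=1}^D(1-t_d)\,\partial_d\varphi ,
$$
and let $\Gamma:=(\Gamma_1,\dots,\Gamma_J)$. Suppose each bidder of class $d$ independently exceeds a threshold with probability $1-t_d$. Then $\varphi_z(t)$ is the probability that nobody exceeds it, and $\Gamma_z(t)$ is the probability that at most one bidder does. Hence the conditional c.d.f.'s of the highest and second-highest values are
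$$
H_z(w)=\varphi_z(F(w))\qquad\text{and}\qquad G_z(w)=\Gamma_z(F(w)). \tag{1}
$$
With $m$ bidders of a single class, $\Gamma_z$ is $\psi_m(x):=mx^{m-1}-(m-1)x^m$, an increasing bijection of $[0,1]$.

Under a reserve price $r$, the object is sold if the highest value exceeds $r$. The winner then pays the larger of $r$ and the second-highest value. Otherwise the seller keeps the object, which is worth $v_s$ to her. Holding participation fixed, her expected revenue is
$$
\pi_z(r)=r+\int_r^\infty[1-G_z(w)]\,dw-(r-v_s)H_z(r). \tag{2}
$$
The difficulty is that $H_z$ is not observed.

### 2.2 Data and the participation instrument

**Assumption 1.** The data are i.i.d. pairs $(W_l,Z_l)$, $l=1,\dots,L$, from auctions without a binding reserve price, where $W_l$ is the second-highest value. Each value of $Z$ has positive probability. The econometrician knows $v_s$ and a cap $\bar M\ge M$.

The data reveal $G:=(G_1,\dots,G_J)$. Two structures are *observationally equivalent* if they generate the same $G$.

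**Assumption 2.** $F$ is continuous, with $F(\underline v)=\mathbf 0$ and $F(\bar v)=\mathbf 1$. No nonzero polynomial vanishes at $F(w)$ for all $w$ in a nondegenerate subinterval of $[\underline v,\bar v]$.

This assumption implies that each $F_d$, and hence each $G_z$, is strictly increasing on $[\underline v,\bar v]$. For $D=1$ it asks for nothing more than that and continuity. For any $D$, it holds if $F_d=F_0^{a_d}$ or $1-F_d=(1-F_0)^{a_d}$, where $F_0$ is continuous and strictly increasing and the exponents are linearly independent over $\mathbb Q$. The reason is that distinct real powers are linearly independent on every interval. Throughout, I take $v_s\in[\underline v,\bar v)$.

I consider two designs for participation.

**Design A (unrestricted participation).** Each $p_z$ is an arbitrary distribution on a set $\mathcal N\subseteq\{n:2\le|n|\le\bar M\}$. Removing one bidder from any $n\in\mathcal N$ with $|n|\ge3$ gives an element of $\mathcal N$. For each $d$, the set $\mathcal N$ contains $2e_d$ and some $k$ with $|k|\ge3$ and $|k|+k_d>\bar M$.

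If $3\le M\le\bar M<2M$, one may take all compositions with $2\le|n|\le M$, or only those of the form $me_d$. One may also give class $d$ its own number $M_d\ge2$ of potential bidders, provided that $3\le\sum_dM_d\le\bar M<\sum_dM_d+\min_dM_d$.

**Design B (exogenous participation).** The auction state is independent of $(N,Z)$, so $p_z(me_d)=\lambda_d\,q_z(m)$ for $2\le m\le M$. The state probabilities $\lambda_d$ are positive and distinct, each $q_z$ is arbitrary, $M\ge2D+1$, and $M\le\bar M<2(M-D+1)$.

## 3 Identification

A small example shows how prices can reveal participation. Let $D=1$. Suppose $N=3$ with probability $a_z$ and $N=2$ otherwise, where $a_1\ne a_2$. Then $\Gamma_z(t)=\psi_2(t)-2a_z\,t(1-t)^2$. Whatever the primitives are, the gap $|G_1-G_2|$ is largest at the price $w^\ast$ with $F(w^\ast)=1/3$. At that price $G_z(w^\ast)=(15-8a_z)/27$. This gives $a_z$, and then Eq. (1) gives $F$.

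### 3.1 Main result

I call $p$, or the map $\Gamma$, *regular* if two conditions hold.

- **(R1)** Each $t_d$ is a rational function of the components of $\Gamma(t)$.
- **(R2)** For each $d$, there are $k\in\mathbb N^D$ and $C<\infty$ such that $k_d\ge1$, $|k|+k_d>\bar M$, and
$$\prod_j(1+|t_j|)^{k_j}\le C\,(1+\|\Gamma(t)\|)\quad\text{for all }t\in\mathbb C^D .$$

The first is a relevance condition on the instrument. The second says, roughly, that there is no room under the cap to split every bidder of some class into two.

**Theorem 1.** *Let $(p,F)$ satisfy Assumption 2, with $p$ regular. Let $(\tilde p,\tilde F)$ be an observationally equivalent structure with $\tilde D$ classes and at most $\bar M$ bidders. Suppose that either* (a) *$\tilde D\le D$, or* (b) *$\tilde F$ satisfies Assumption 2 on some interval. Then there is a $D\times\tilde D$ matrix $A$ with $A\mathbf 1=\mathbf 1$ such that*
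$$
F=A\tilde F\qquad\text{and}\qquad\tilde\varphi_z(s)=\varphi_z(As)\quad\text{for all }z .
$$
*Consequently, for each $z$, the two structures have the same joint distribution of $N$ and the ordered values $V_{(1)}\le\dots\le V_{(N)}$. In particular, they have the same expected revenue function and the same optimal reserve prices.*

The next theorem shows that the hypotheses hold generically.

**Theorem 2.** *Let $J\ge D+1$.*

1. *In Design A, $p$ is generically regular. In Design B, for each $\lambda$, $p$ is regular for generic $q$.*
2. *Among $D$-tuples of continuous c.d.f.'s on $[\underline v,\bar v]$, endowed with the sup-norm, Assumption 2 holds on a dense $G_\delta$ set.*

Three remarks are in order. First, the competing structure in Theorem 1(a) is otherwise arbitrary. It need not be generic, continuous, or of the same design. Under (b), the number of classes need not be known.

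Second, suppose one considers only structures that satisfy Assumption 2 and are regular when the cap equals their own $M$. Then neither $D$ nor $M$ has to be known: given two equivalent structures, apply Theorem 1(b) to the one with the larger $M$.

Third, the instrument may also scale values. Suppose all values under $Z=z$ are multiplied by an unknown $c_z>0$, with $c_1=1$. Under Assumption 2, the upper endpoints of the price distributions reveal $c_z$. A covariate in the usual log-linear specification can therefore serve as the instrument if it affects participation.

### 3.2 Symmetric independent values

For $D=1$ the exceptional structures can be described exactly. Call $p$ *composite* if there is a real polynomial $h$ of degree at least two such that every $\Gamma_z$ is a polynomial in $h$.

**Proposition 1.** *Let $D=1$ and $M\le\bar M<2M$, and let Assumption 2 hold.*

1. *$p$ is regular if and only if it is not composite. In that case $p$ and $F$ are identified in the one-class model.*
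2. *Suppose the $p_z$ are not all equal. Then $p$ is not composite if $M$ is prime. The same holds if, under some $z$, the distribution of $N$ is that of a binomial with $M$ trials, conditioned to be at least two.*
3. *If $M\ge3$, each $p_z$ has full support on $\{2,\dots,M\}$, and $p$ is composite, then $p$ is not identified in the one-class model.*

Thus any relevant binary instrument suffices when $M$ potential bidders enter independently with a common probability, as in Levin and Smith (1994). The econometrician does not need to know that entry takes this form.

### 3.3 Limits of identification

**Theorem 3.**

1. *Let $J\le D$ and $\bar M\ge3$. Every structure is observationally equivalent to two structures, each with at most $D$ classes and $\bar M$ bidders, whose revenues differ at every $(z,r)$ with $r>v_s$ and $0<G_z(r)<1$.*
2. *Let Assumption 2 hold, let all compositions have the form $me_d$, and let $J$ be arbitrary. There is an observationally equivalent structure with $D$ classes and at most $2M$ bidders whose revenue is strictly lower for every $z$ and every $r\in(v_s,\bar v)$. Without a cap, the revenues of observationally equivalent structures come arbitrarily close, uniformly on $[v_s,\bar v]$, to*
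$$
\underline\pi_z(r):=v_s\,G_z(r)+\int_r^\infty w\,dG_z(w).
$$

The first part shows that $D+1$ is the exact number of instrument values needed. The second shows that the condition $\bar M<2M$ cannot be improved. It also has a policy implication, since $\underline\pi_z$ is nonincreasing on $[v_s,\bar v]$. Unless participation is restricted in some way, no instrument can establish that a reserve price above $v_s$ raises revenue.

### 3.4 Infinitely many classes

Under exogenous participation, a richer instrument recovers the distribution of $N$ without any finite-class structure. In this subsection only, let $(V_1,\dots,V_M)$ be any vector of values that is independent of $(N,Z)$. Let the bidders be a uniformly random subset of size $N$, and write $q_z(m):=\mathbb P(N=m\mid Z=z)$ for $2\le m\le M$. Let $O_j$ be the c.d.f. of the $j$th smallest of the $M$ values.

**Assumption 3.** The matrix $(q_z(m))$ has rank $M-1$. The c.d.f.'s $O_1,\dots,O_{M-1}$ are continuous, with common support $[\underline v,\bar v]$. For $j\le M-2$,
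$$
\lim_{w\downarrow\underline v}\frac{O_{j+1}(w)}{O_j(w)}=0\qquad\text{and}\qquad\lim_{w\uparrow\bar v}\frac{1-O_j(w)}{1-O_{j+1}(w)}=0 .
$$

The tail conditions hold if values are i.i.d. given a latent variable and their conditional c.d.f. tends to 0 at $\underline v$ and to 1 at $\bar v$, uniformly in that variable. This follows from the bound $\mathbb P(B\ge j+1)\le Mx\,\mathbb P(B\ge j)$ for $B\sim\mathrm{Bin}(M,x)$. A leading example is multiplicative heterogeneity supported on a compact interval in $\mathbb R_{>0}$.

**Proposition 2.** *Among models that satisfy Assumption 3, $G$ identifies $M$, $q$, and the distribution of the price given $N=m$ for every $m$.*

The results of Aradillas-López et al. (2013) and Hernández et al. (2020) can then be applied, under their own conditions, as if $N$ were observed. The proof extends the tail argument of Jochmans, Henry, and Salanié (2017) for two-component mixtures.

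## 4 Estimation of expected revenue: asymptotics and inference

This section and the next maintain Design A with $J\ge D+1$. I write $\Gamma_p$ and $\varphi_{p,z}$ to show the dependence on $p$. Fix prices $w_1<\dots<w_K$ in $(\underline v,\bar v)$, with $K>J(|\mathcal N|-1)$. Let $\Theta$ be the set of $\theta=(p,t^{(1)},\dots,t^{(K)})$ such that each $p_z$ is a distribution on $\mathcal N$ and each $t^{(k)}\in[0,1]^D$. The true value is $\theta_0:=(p,F(w_1),\dots,F(w_K))$. The estimator has three steps.

1. Compute the empirical c.d.f. $\hat G_z$ of the prices with $Z_l=z$.
2. Let $\hat\theta$ be any global minimizer over $\Theta$ of $\sum_k\|\Gamma_p(t^{(k)})-\hat G(w_k)\|^2$, and let $\hat p$ be its first component.
3. Let $\hat t(r)$ minimize $\|\Gamma_{\hat p}(t)-\hat G(r)\|$ over $\mathbb R^D$, setting it to $\mathbf 0$ if no minimizer exists. Obtain $\hat\pi_z(r)$ from Eq. (2) with $\hat G_z$ and $\hat H_z(r):=\varphi_{\hat p,z}(\hat t(r))$.

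Because of the matrix $A$ in Theorem 1, $\hat p$ need not converge. The proof below shows that, w.p.a.1, $\hat\pi$ does not depend on which minimizer is chosen.

Call $r\in(\underline v,\bar v)$ *simple* if $F(r)$ is the only real solution of $\Gamma(t)=G(r)$ and the Jacobian of $\Gamma$ at $F(r)$ has rank $D$. Under the hypotheses of Theorem 1, Eq. (A.1) below shows that $r$ is simple unless $F(r)$ is a zero of a fixed nonzero polynomial. The simple prices therefore contain an open dense set. If $D=1$, or if $F$ is analytic on $(\underline v,\bar v)$, each compact subinterval contains only finitely many exceptions.

Let $\hat\pi^\ast$ be the estimator computed from $L$ auctions drawn with replacement from the sample.

**Theorem 4.** *There is a polynomial $\Delta$, not identically zero on $\Theta$, with the following property. Suppose that Assumptions 1 and 2 hold and $\Delta(\theta_0)\ne0$. Let $R$ be a nonempty compact set of simple prices, and let $\mathcal I:=\{1,\dots,J\}\times R$.*

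1. *$\sqrt L(\hat\pi-\pi)\leadsto\mathbb G_\pi$ in $\ell^\infty(\mathcal I)$, where $\mathbb G_\pi$ is a centered Gaussian process with continuous paths and positive variance at every point. The distribution of $N$ given $Z$ implied by $\hat p$ is also $\sqrt L$-asymptotically normal.*
2. *Conditionally on the data, $\sqrt L(\hat\pi^\ast-\hat\pi)\leadsto\mathbb G_\pi$ in probability.*
3. *For $\alpha\in(0,1)$, let $\hat c$ be the conditional $(1-\alpha)$-quantile of $\sup_{\mathcal I}|\hat\pi^\ast-\hat\pi|$. Then $\mathbb P(\sup_{\mathcal I}|\hat\pi-\pi|\le\hat c)\to1-\alpha$.*

The condition on $\Delta$ is generic. For generic $p$, the polynomial $\Delta(p,\cdot)$ is nonzero. Applying Assumption 2 to one grid point at a time then shows that the grids with $\Delta(\theta_0)\ne0$ form an open dense set.

## 5 Optimal reserve prices: finite-sample inference

The normal approximation may be poor near the exceptional set, so I add a procedure that does not rely on it. Let $v^\ast$ be a known upper bound on values, and let $L_z$ count the auctions with $Z_l=z$. Let $\mathcal M$ be the set of structures with compositions in $\mathcal N$ and continuous class c.d.f.'s supported in $[0,v^\ast]$. Define
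$$
\mathcal C_L:=\Big\{(\tilde p,\tilde F)\in\mathcal M:\ 2L_z\,\|\tilde G_z-\hat G_z\|_\infty^2\le\log(2J/\alpha)\ \text{ for all }z\Big\}.
$$
Let $\mathcal R_z$ be the set of maximizers of $\pi_z$ on $[v_s,v^\ast]$. Let $\mathrm{CR}_z$ be the union of the corresponding sets over the structures in $\mathcal C_L$.

**Proposition 3.** *Let Assumption 1 hold, with $(p,F)\in\mathcal M$.*

1. *For every $L$, with probability at least $1-\alpha$, $\mathcal C_L$ contains $(p,F)$, and hence $\mathcal R_z\subseteq\mathrm{CR}_z$ for all $z$.*
2. *If Assumption 2 holds and $p$ is regular, then $\sup_{\mathcal C_L}\sup_{r\in[v_s,v^\ast]}|\tilde\pi_z(r)-\pi_z(r)|$ and $\sup_{r\in\mathrm{CR}_z}\mathrm{dist}(r,\mathcal R_z)$ converge to zero in probability. Suprema over empty sets are taken to be zero.*

The coverage is uniform over $\mathcal M$, and it holds whether or not the optimal reserve price is unique.

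## 6 Concluding remarks

Prices and a participation instrument can identify counterfactual revenue when the number of bidders, their types, and the state of the auction are all hidden. One more instrument value than there are latent classes is necessary and, generically, sufficient.

Several questions remain. For $D\ge2$ I give sufficient conditions for identification and no full characterization. Theorem 1 does not cover classes with different supports, and Design A excludes classes that can contain at most one bidder. Theorem 4 gives a rate and no bound on the variance, which I expect to be large when $D$ or $M$ is large or the instrument is weak. The second step of the estimator is nonconvex, and I have not studied its numerical behavior. Finally, a reserve price may itself change participation, and evaluating that effect would require a model of entry.

## Appendix: Proofs

I use four standard facts. See Harris (1992) for the first three and Schinzel (2000, Chapter 1) for the last.

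- **(F1)** The transcendence degree of a finitely generated domain over a field falls strictly on passing to the quotient by a nonzero prime ideal.
- **(F2)** Over $\mathbb C$, polynomial images of constructible sets are constructible and have no larger dimension. Fiber dimension is a constructible function. A constructible set whose fibers have dimension at most $a$, over a base of dimension $b$, has dimension at most $a+b$.
- **(F3)** For a dominant, generically finite map of irreducible complex varieties, the size of a general fiber equals the degree of the extension of function fields.
- **(F4)** (Lüroth and Noether.) A subfield of $\mathbb R(t)$ that contains $\mathbb R$ and a nonconstant polynomial equals $\mathbb R(h)$ for some polynomial $h$.

It does not matter whether the rational functions in (R1) have real or complex coefficients, since one can take real and imaginary parts. For a real polynomial map $\Gamma$, let $I(\Gamma)$ be the prime ideal of real polynomials $P$ with $P\circ\Gamma\equiv0$. Write $u:=\mathbf 1-t$.

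### A.1 Auxiliary lemmas

**Lemma A.1.**

1. *If $\varphi\ne0$ has no terms of degree below two, then $\deg T\varphi=\deg\varphi$.*
2. *If $A\mathbf 1=\mathbf 1$ and two structures satisfy $\tilde\Gamma_z(s)=\Gamma_z(As)$, then $\tilde\varphi_z(s)=\varphi_z(As)$.*
3. *$Tt^n=1+\sum_{k\le n,\,|k|\ge2}(-1)^{|k|}(1-|k|)\prod_d\binom{n_d}{k_d}\,u^k$.*

**Lemma A.2.** *Let $\Gamma$ be regular, and let $\tilde\Gamma:\mathbb R^{\tilde D}\to\mathbb R^J$ be a polynomial map of degree at most $\bar M$. Suppose that $I(\tilde\Gamma)\subseteq I(\Gamma)$, and that either $\tilde D\le D$ or the two ideals are equal. Then $\tilde\Gamma=\Gamma\circ\eta$ for a surjective affine map $\eta:\mathbb R^{\tilde D}\to\mathbb R^D$.*

**Lemma A.3.** *Let $\Gamma^\circ:\mathbb R^D\to\mathbb R^B$ be a polynomial map that satisfies (R1) and (R2), and let $J\ge D+1$. For a generic $J\times B$ row-stochastic matrix $q$, the map $\Gamma=q\Gamma^\circ$ is regular. Moreover,*

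1. *$\|\Gamma^\circ(t)\|\le C(1+\|\Gamma(t)\|)$ on $\mathbb C^D$ for some $C<\infty$;*
2. *for $t_0\in\{\mathbf 0,\mathbf 1\}$, the equality $\Gamma(t)=\Gamma(t_0)$ implies $\Gamma^\circ(t)=\Gamma^\circ(t_0)$.*

### A.2 Proofs of the results in the main text

#### Proof of Theorem 1

*Step 1.* If $P\in I(\tilde\Gamma)$, then $P(\Gamma(F(w)))=P(\tilde\Gamma(\tilde F(w)))=0$ for all $w$. By Assumption 2, $P\in I(\Gamma)$. In case (b), the reverse inclusion holds by symmetry. By Lemma A.1.1, $\tilde\Gamma$ has degree at most $\bar M$. Lemma A.2 then gives a surjective affine $\eta$ with $\tilde\Gamma=\Gamma\circ\eta$.

*Step 2.* By (R1), there are real polynomials $Q,P_1,\dots,P_D$ such that $Q\circ\Gamma\not\equiv0$ and
$$
Q(\Gamma(t))\,t_d=P_d(\Gamma(t))\qquad\text{for all }t\text{ and }d. \tag{A.1}
$$
If $Q(G(w))\ne0$, the equation $\Gamma(t)=G(w)$ therefore has only one solution. Both $F(w)$ and $\eta(\tilde F(w))$ solve it. Such $w$ are dense in $[\underline v,\bar v]$ by Assumption 2, so right-continuity gives
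$$
\eta(\tilde F(w))=F(w)\qquad\text{for }w\in[\underline v,\bar v). \tag{A.2}
$$

*Step 3.* Let $s_0:=\tilde F(\underline v)$ and $s_1:=\lim_{w\uparrow\bar v}\tilde F(w)$. I claim that $s_0=\mathbf 0$ and $s_1=\mathbf 1$. In case (b) this is immediate, because the interval in Assumption 2 is the support of the price.

In case (a), surjectivity forces $\tilde D=D$, so $\eta$ is invertible. By Eq. (A.2), $\tilde\Gamma(s_0)=\mathbf 0$ and $\tilde\Gamma(s_1)=\mathbf 1$. By its probabilistic interpretation, each $\tilde\Gamma_z$ maps $[0,1]^D$ into $[0,1]$ and is coordinatewise nondecreasing there. So $\tilde\Gamma$ is constant on the segment from $\mathbf 0$ to $s_0$, and on the segment from $s_1$ to $\mathbf 1$. If either segment were nondegenerate, the polynomial map $\tilde\Gamma$ would be constant on a line. Then $\Gamma$ would also be constant on a line, contrary to (R2). This proves the claim.

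It follows that $\eta(\mathbf 0)=\mathbf 0$ and $\eta(\mathbf 1)=\mathbf 1$. Thus $\eta(s)=As$ with $A\mathbf 1=\mathbf 1$, and $F=A\tilde F$ on all of $\mathbb R$. Lemma A.1.2 gives $\tilde\varphi_z(s)=\varphi_z(As)$.

*Step 4.* For any bounded measurable $f$,
$$
\mathbb E\Big[\prod_{i\le\tilde N}f(\tilde V_i)\,\Big|\,Z=z\Big]=\tilde\varphi_z\Big(\int f\,d\tilde F\Big)=\varphi_z\Big(\int f\,dF\Big)=\mathbb E\Big[\prod_{i\le N}f(V_i)\,\Big|\,Z=z\Big].
$$
Taking $f$ to be a step function shows that the numbers of values in any finite family of disjoint intervals have the same joint generating function under both structures. These counts determine the law of $(N,V_{(1)},\dots,V_{(N)})$. ∎

#### Proof of Theorem 2

**1.** In both designs, $\Gamma=q\Gamma^\circ$ for a fixed map $\Gamma^\circ$. By Lemma A.3, it suffices to verify (R1) and (R2) for $\Gamma^\circ$. Neither condition changes under an invertible affine transformation of the components of $\Gamma^\circ$.

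In Design A, $q=p$ and $\Gamma^\circ=(Tt^n)_{n\in\mathcal N}$. The set $\mathcal N$ is closed under removing bidders, so the triangular formula in Lemma A.1.3 shows that $\Gamma^\circ$ is an invertible affine image of $(u^n)_{n\in\mathcal N}$. Fix $d$ and take $k$ as in the design. Then $k_d\ge1$, because $|k|\le\bar M$. Since $k-e_d\in\mathcal N$ and $u_d=u^k/u^{k-e_d}$, (R1) holds. Next, $\prod_j(1+|t_j|)^{k_j}$ is at most a constant times $\sum_{n\le k}|u^n|$. The indices with $|n|\ge2$ lie in $\mathcal N$, and $|u_j|\le1+|u^{2e_j}|$. So (R2) holds.

The same representation shows that $\Gamma^\circ(t)=\Gamma^\circ(\mathbf 1)$ forces $u=\mathbf 0$, and that $\Gamma^\circ(t)=\Gamma^\circ(\mathbf 0)$ forces $u=\mathbf 1$. By Lemma A.3.2, generic $p$ in Design A therefore satisfies
$$
\Gamma_p^{-1}(\mathbf 0)=\{\mathbf 0\}\qquad\text{and}\qquad\Gamma_p^{-1}(\mathbf 1)=\{\mathbf 1\}. \tag{A.3}
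$$

In Design B, $\Gamma^\circ=(\sum_d\lambda_d\psi_m(t_d))_{m=2}^M$. This is an invertible affine image of the power sums $\mu_j(u):=\sum_d\lambda_du_d^j$, $2\le j\le M$. By the Vandermonde determinant, a signed measure on at most $a$ points of $\mathbb C\setminus\{0\}$ is zero if $a$ consecutive moments vanish. I use this fact twice.

First, let $u$ have distinct nonzero coordinates, and let $u'$ have the same $\mu_2,\dots,\mu_{2D+1}$. Then $\sum_d\lambda_d\delta_{u_d}$ and $\sum_d\lambda_d\delta_{u'_d}$ agree on $\mathbb C\setminus\{0\}$. Since the weights are distinct, $u'=u$. By (F3), (R1) holds.

Second, put $\ell:=M-D+1$. Since the weights are positive, $\mu_\ell,\dots,\mu_M$ have no common zero other than $\mathbf 0$. By homogeneity and compactness of the unit sphere, $\max_j|\mu_j(u)|\ge c\|u\|^\ell$ for $\|u\|\ge1$, with $c>0$. So (R2) holds with $k=\ell e_d$.

**2.** Fix a subinterval with rational endpoints and a degree. Consider the set of $F$ whose monomials up to that degree are linearly independent on the subinterval. This set is open, because independence is witnessed by a nonzero determinant of evaluations at finitely many points.

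It is also dense. Make each $F_d$ strictly increasing by mixing it slightly with the uniform c.d.f., and choose as many interior points as there are monomials. The determinant is a nonzero polynomial in the values of $F$ at these points. These values can be perturbed freely, by composing each $F_d$ with a piecewise linear increasing bijection of $[0,1]$ close to the identity. The space is complete, so Baire's theorem finishes the proof. ∎

#### Proof of Proposition 1

**1.** Some $\Gamma_z$ has degree $M$, so (R2) holds with $k=M$. By (F4), $\mathbb R(\Gamma)=\mathbb R(h)$ for a polynomial $h$. Each $\Gamma_z$ is a rational function of $h$. That function has no finite pole, since $h$ maps onto $\mathbb C$, so it is a polynomial. If $p$ is not composite, then $\deg h=1$ and (R1) holds. If $p$ is composite, (R1) clearly fails. In Theorem 1 with $D=\tilde D=1$, necessarily $A=1$.

**2.** Suppose $p$ is composite with inner polynomial $h$. Then $\deg h$ divides $M$. If $\deg h=M$, every $\Gamma_z$ is an affine function of $h$ with $\Gamma_z(0)=0$ and $\Gamma_z(1)=1$. All the $\Gamma_z$, and hence all the $p_z$, would then coincide. This settles the case of prime $M$.

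In the binomial case with entry probability $c$, $\Gamma_z(t)$ is an affine function of $\psi_M(1-c+ct)$. It therefore suffices to rule out $\psi_M=\chi\circ g$ with both degrees at least two. Let $y$ be a root of $\chi'$. Since $\psi_M'(x)=M(M-1)x^{M-2}(1-x)$, all roots of $g-y$ lie in $\{0,1\}$. They cannot include both points, because $\psi_M(0)\ne\psi_M(1)$. So $g-y$ is a multiple of $(x-1)^e$ or of $x^e$, with $e\ge2$. In the first case, $\psi_M'$ has a multiple root at 1. In the second, $e$ divides both $M-1$ and $M$. Both are impossible.

**3.** Write $\Gamma_z=\chi_z\circ h$, normalized so that $h(0)=0$ and $h(1)=1$. Since $\Gamma_z$ is strictly increasing on $[0,1]$, both $h$ and $\chi_z$ are increasing bijections of $[0,1]$. Set $\tilde h:=h+\varepsilon t(1-t)^2$ if $\deg h\ge3$, and $\tilde h:=h+\varepsilon t(1-t)$ if $\deg h=2$.

In the latter case, $h'(1)\ne0$. Otherwise $h=1-u^2$ and $\Gamma_z$ would be even in $u$, whereas its coefficient on $u^3$ is positive by Lemma A.1.3. Since $\Gamma_z'(1)=0$, it follows that $\chi_z'(1)=0$ in this case.

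In both cases, $\tilde\Gamma_z:=\chi_z\circ\tilde h$ has degree at most $M$ and satisfies $\tilde\Gamma_z(0)=0$, $\tilde\Gamma_z(1)=1$, and $\tilde\Gamma_z'(1)=0$. These conditions define the affine hull of the linearly independent polynomials $\psi_2,\dots,\psi_M$. For small $\varepsilon\ne0$, full support then gives $\tilde\Gamma_z=\sum_m\tilde p_z(m)\psi_m$ with $\tilde p_z$ a distribution. So $\tilde\Gamma_z$ is strictly increasing on $[0,1]$, and $\tilde h$ is an increasing bijection of $[0,1]$. The c.d.f. $\tilde F:=\tilde h^{-1}\circ h\circ F$ reproduces $G$. Finally, $\tilde p\ne p$ because $\tilde h\ne h$ and $\chi_z$ is injective on $[0,1]$. ∎

#### Proof of Theorem 3

**1.** For $m\in\{2,3\}$, consider the structure in which, under $Z=z$, there are exactly $m$ bidders, all of class $z$, with c.d.f. $\psi_m^{-1}\circ G_z$. It reproduces $G$. Let $\psi_3(x)=\psi_2(y)=G_z(r)\in(0,1)$. The two values of $H_z(r)$ are $x^3$ and $y^2$. The arithmetic–geometric mean inequality gives $2x^{3/2}+x^3>3x^2$, which says that $\psi_2(x^{3/2})>\psi_3(x)$. Hence $x^3>y^2$, and Eq. (2) gives the result.

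**2.** Write $\varphi_z(t)=\sum_d\varphi_{zd}(t_d)$ and $\Gamma_{zd}:=T\varphi_{zd}$, so that $\Gamma_{zd}'(x)=(1-x)\varphi_{zd}''(x)$. Let $h$ be a polynomial with nonnegative coefficients, $h(0)=0$, and $h(1)=1$. Define $\tilde\varphi_{zd}$ by $\tilde\varphi_{zd}(0)=\tilde\varphi_{zd}'(0)=0$ and
$$
\tilde\varphi_{zd}''(s)=\frac{1-h(s)}{1-s}\;h'(s)\;\varphi_{zd}''(h(s)).
$$
All three factors are polynomials with nonnegative coefficients. Moreover, $T\tilde\varphi_{zd}=\Gamma_{zd}\circ h$, since both sides vanish at zero and have the same derivative. In particular, $\tilde\varphi_{zd}(1)=\varphi_{zd}(1)$. So the $\tilde\varphi_{zd}$ define composition distributions with at most $M\deg h$ bidders. Together with $\tilde F_d:=h^{-1}\circ F_d$, they reproduce $G$.

For $r\in(\underline v,\bar v)$, a change of variables gives
$$
G_z(r)-\tilde H_z(r)=\sum_d[1-\tilde F_d(r)]\,\tilde\varphi_{zd}'(\tilde F_d(r))=\sum_d\int_0^{F_d(r)}\frac{1-h^{-1}(F_d(r))}{1-h^{-1}(x)}\,d\Gamma_{zd}(x). \tag{A.4}
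$$
The original structure corresponds to $h(s)=s$. For $h(s)=s^2$ the integrand is strictly smaller, because $(1-\sqrt y)/(1-\sqrt x)<(1-y)/(1-x)$ when $x<y<1$. Hence $\tilde H_z(r)>H_z(r)$, and revenue is lower.

For $\gamma\in(0,1)$, the power series of $1-(1-s)^\gamma$ has nonnegative coefficients that sum to one. Its renormalized truncations are admissible choices of $h$ and converge uniformly on $[0,1]$. Along them, the integrand in Eq. (A.4) is bounded by one and tends to $\{[1-F_d(r)]/(1-x)\}^{1/\gamma}$. This limit tends to zero as $\gamma\downarrow0$. Dominated convergence and a diagonal argument give a sequence along which $\tilde H_z\to G_z$ at all rational points. The convergence is uniform, because these are c.d.f.'s and $G_z$ is continuous. Eq. (2) with $H_z=G_z$ is $\underline\pi_z$. ∎

#### Proof of Proposition 2

Given $N=m$, the rank of the price among the $M$ values is independent of the order statistics. It lies in $\{m-1,\dots,M-1\}$ and equals $m-1$ with positive probability. So $G=qcO$, where $O=(O_1,\dots,O_{M-1})$ and $c$ is a triangular invertible matrix that depends only on $M$. The lower-tail condition makes the $O_j$ linearly independent. Hence they form a basis of the span of the $G_z$, and this identifies $M$.

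A second model has the same support, and $\tilde O=BO$ for an invertible matrix $B$. Evaluating at $\bar v$ gives $B\mathbf 1=\mathbf 1$. Let $i(j)$ and $i'(j)$ be the first and last nonzero columns in row $j$ of $B$. Near $\underline v$, the ratio $\tilde O_j/O_{i(j)}$ has a finite nonzero limit. The lower-tail condition for $\tilde O$ then forces $i(\cdot)$ to be strictly increasing, so $i(j)=j$. The same argument applied to $\mathbf 1-\tilde O=B(\mathbf 1-O)$ near $\bar v$ gives $i'(j)=j$. Thus $B$ is diagonal, and therefore the identity. So $O$, $cO$, and $q$ are identified. ∎

#### Proof of Theorem 4

Let $\Phi(\theta):=(\Gamma_p(t^{(k)}))_{k\le K}$, $g_0:=\Phi(\theta_0)$, and $\hat g:=(\hat G(w_k))_{k\le K}$. Let $\mathbb A$ be the complex affine space of arrays $p$ whose rows sum to one. Its dimension is $a:=J(|\mathcal N|-1)<K$.

*Step 1: the grid suffices.* For $p,\tilde p\in\mathbb A$, let $E(p,\tilde p):=\{t\in\mathbb C^D:\Gamma_p(t)\in\Gamma_{\tilde p}(\mathbb C^D)\}$. Consider the tuples $(p,\tilde p,t^{(1)},\dots,t^{(K)})$ such that $\dim E(p,\tilde p)<D$ and every $t^{(k)}\in E(p,\tilde p)$. By (F2), they form a constructible set of dimension at most $2a+K(D-1)<a+KD$. Dropping $\tilde p$ maps this set into a proper algebraic subset $\mathcal E$ of $\mathbb A\times\mathbb C^{DK}$.

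Let $Y$ be the Zariski closure of $\Phi(\mathbb A\times\mathbb C^{DK})$. It is irreducible and defined by real polynomials, and its dimension $\rho$ is the maximal rank of the Jacobian of $\Phi$. Choose $\Delta$ to vanish on the following sets, each of which lies in a proper algebraic subset:

- $\mathcal E$ and the relative boundary of $\Theta$;
- the points whose $p$ is exceptional in Lemma A.3;
- the points where the Jacobian of $\Phi$ has rank below $\rho$, or whose image is a singular point of $Y$.

Now let $\theta,\tilde\theta\in\Theta$ satisfy $\Delta(\theta)\ne0$ and $\Phi(\tilde\theta)=\Phi(\theta)$. Since $\theta\notin\mathcal E$, the set $E(p,\tilde p)$ is Zariski dense, so $I(\Gamma_{\tilde p})\subseteq I(\Gamma_p)$. By Lemma A.2, $\Gamma_{\tilde p}=\Gamma_p\circ\eta$ with $\eta$ affine and invertible. By Eq. (A.3), $\eta$ fixes $\mathbf 0$ and $\mathbf 1$. Lemma A.1.2 then gives an invertible $A$ with $A\mathbf 1=\mathbf 1$ such that
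$$
\Gamma_{\tilde p}(t)=\Gamma_p(At)\qquad\text{and}\qquad\varphi_{\tilde p,z}(t)=\varphi_{p,z}(At). \tag{A.5}
$$

*Step 2: a smooth representative of $\hat p$.* Near $g_0$, the real points of $Y$ form a smooth manifold of dimension $\rho$, and $\Phi$ is a submersion into it at $\theta_0$. So there is a smooth local right inverse $\sigma$ with $\sigma(g_0)=\theta_0$ and values in $\Theta\cap\{\Delta\ne0\}$. In particular, $\Phi(\Theta)$ coincides with this manifold near $g_0$.

The point $\Phi(\hat\theta)$ is a nearest point of $\Phi(\Theta)$ to $\hat g$, so it lies within $2\|\hat g-g_0\|$ of $g_0$. For $\hat g$ near $g_0$, it therefore equals the nearest-point projection of $\hat g$ on the manifold, which is a smooth function of $\hat g$. Let $\check p(\hat g)$ be the first component of $\sigma(\Phi(\hat\theta))$. Then $\check p$ is smooth and $\check p(g_0)=p$. By Eq. (A.5), replacing $\hat p$ with $\check p(\hat g)$ changes neither the third-step estimate $\hat H$ nor the generating function $x\mapsto\varphi_{\hat p,z}(x\mathbf 1)$ of $N$.

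*Step 3: the third step is smooth.* The inequality in Lemma A.3.1 holds, with constant $2C$, for $\Gamma_{p'}$ and all $p'$ near $p$. Also, $\|\Gamma^\circ(t)\|\to\infty$ as $\|t\|\to\infty$. Fix $r\in R$. For $(p',y)$ near $(p,G(r))$, minimizers of $\|\Gamma_{p'}(t)-y\|^2$ therefore exist and stay bounded. As $(p',y)\to(p,G(r))$, they converge to the unique real solution $F(r)$. The Hessian at that point is positive definite, by the rank condition. By the implicit function theorem, the minimizer is unique and smooth in $(p',y)$ near $(p,G(r))$.

Combining this with Step 2 gives a smooth map $\Lambda$, defined near the compact set $\{g_0\}\times G(R)$, with two properties. First, $H(r)=\Lambda(g_0,G(r))$ on $R$. Second, $\hat H(r)=\Lambda(\hat g,\hat G(r))$ on $R$ whenever $\|\hat G-G\|_\infty$ is below a fixed positive constant.

*Step 4: weak convergence.* By Eq. (2) and Taylor's theorem, w.p.a.1,
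$$
\hat\pi-\pi=\Pi'(\hat G-G)+O(\|\hat G-G\|_\infty^2)
$$
uniformly on $\mathcal I$. Here $\Pi'$ is the bounded linear map
$$
\Pi'(f)(z,r):=-\int_r^{\bar v}f_z(w)\,dw-(r-v_s)\,\nabla\Lambda_z(g_0,G(r))\cdot\big(f(w_1),\dots,f(w_K),f(r)\big).
$$
The same expansion holds for $\hat\pi^\ast$ and $\hat G^\ast$. The process $\sqrt L(\hat G-G)$ converges weakly to $J$ independent, scaled and time-changed Brownian bridges with continuous paths. Its bootstrap version has the same limit in probability (van der Vaart, 1998, Chapters 19 and 23). This proves the two convergence statements. The claim about $N$ follows from Step 2 and the delta method.

The contribution of the auctions with $Z=z$ to $\Pi'(\hat G-G)(z,r)$ is a centered average of $\max\{W-r,0\}$ plus a step function of $W$. This variable is not constant, since $G_z$ is continuous and strictly increasing on $[r,\bar v]$. So the variance is positive.

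The c.d.f. of the norm of a centered Gaussian element of a separable Banach space is continuous except possibly at zero (Davydov, Lifshits, and Smorodina, 1998, Theorem 11.1). Positive variance excludes an atom at zero. Part 3 then follows as in van der Vaart (1998, Lemma 23.3). ∎

#### Proof of Proposition 3

**1.** Given the $Z_l$, Massart's (1990) inequality states that $\mathbb P(2L_z\|\hat G_z-G_z\|_\infty^2>x)\le2e^{-x}$. Take $x=\log(2J/\alpha)$ and sum over $z$.

**2.** Since $\sup_{\mathcal C_L}\|\tilde G-G\|_\infty\to0$ in probability, it suffices to prove a continuity property: if structures in $\mathcal M$ satisfy $G^{(i)}\to G$ uniformly, then $\pi^{(i)}\to\pi$ uniformly on $[v_s,v^\ast]$.

By compactness and Helly's theorem, every subsequence has a further subsequence along which $p^{(i)}\to\tilde p$ and $F^{(i)}\to\tilde F$ at continuity points. The limit is a structure, possibly with atoms, and it generates $G$ by right-continuity. Theorem 1(a) gives $\tilde H=H$. Since $H$ is continuous, $H^{(i)}\to H$ uniformly, and Eq. (2) yields the property. Finally, any maximizer of $\tilde\pi_z$ attains the maximum of $\pi_z$ up to $2\|\tilde\pi_z-\pi_z\|_\infty$. Continuity of $\pi_z$ on a compact interval gives the last claim. ∎

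## Supplementary Material: Proofs of Auxiliary Lemmas

#### Proof of Lemma A.1

The operator $T$ multiplies the leading homogeneous part of degree $j$ by $1-j$ and adds only terms of lower degree. This proves part 1.

For part 2, $A(\mathbf 1-s)=\mathbf 1-As$, so the chain rule gives $T(\varphi_z\circ A)=(T\varphi_z)\circ A$. Hence $T(\tilde\varphi_z-\varphi_z\circ A)=0$. The difference has no terms of degree below two, so it is zero by part 1.

For part 3, expand $t^n=(\mathbf 1-u)^n$ and use $Tu^k=(1-|k|)u^k$. ∎

#### Proof of Lemma A.2

The algebra $\mathbb R[\Gamma]$ is a quotient of $\mathbb R[\tilde\Gamma]$ by a prime ideal. Its transcendence degree is $D$ by (R1), while that of $\mathbb R[\tilde\Gamma]$ is at most $\tilde D$. If $\tilde D\le D$, (F1) forces $I(\tilde\Gamma)=I(\Gamma)$.

So in either case, $\Gamma_z\mapsto\tilde\Gamma_z$ defines an isomorphism of algebras. By (R1), it extends to an embedding of fields $\mathbb R(t)\to\mathbb R(s)$. Let $\eta_d$ be the image of $t_d$. The $\eta_d$ are algebraically independent rational functions, and $\tilde\Gamma=\Gamma\circ\eta$.

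Fix $d$ and take $k$ from (R2). At every complex $s$ where $\eta$ is defined,
$$
\prod_j(1+|\eta_j(s)|)^{k_j}\le C'(1+\|s\|)^{\bar M}. \tag{S.1}
$$
Since $k_d\ge1$, the function $\eta_d$ is locally bounded. Write it in lowest terms. If the denominator were nonconstant, the Nullstellensatz would give a complex point where the denominator vanishes and the numerator does not. This contradicts local boundedness. So every $\eta_d$ is a polynomial, and it is nonconstant by algebraic independence.

Now let $s\to\infty$ along a ray on which none of the leading forms of the $\eta_j$ vanishes. Eq. (S.1) gives $\sum_jk_j\deg\eta_j\le\bar M$. If $\deg\eta_d\ge2$, the left side is at least $|k|+k_d>\bar M$, a contradiction. So $\eta$ is affine, and algebraic independence makes it surjective. ∎

#### Proof of Lemma A.3

This is the classical generic projection argument. Let $X\subseteq\mathbb C^B$ be the Zariski closure of $\Gamma^\circ(\mathbb C^D)$, which is irreducible of dimension $D$. Let $X_\infty$ be the cone over the points at infinity of its projective closure, which also has dimension $D$. Fix a nonsingular point $y_1\in X$. Let $E$ be the set of nonzero vectors in the union of the following sets:

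- $X_\infty$ and the tangent space of $X$ at $y_1$;
- the translates $X-y$, for $y\in\{y_1,\Gamma^\circ(\mathbf 0),\Gamma^\circ(\mathbf 1)\}$.

Then $E$ is constructible, with $\dim E\le D$.

For each $e\in E$, the equation $qe=0$ imposes $J$ independent linear conditions on $q$. By (F2), the complex matrices that annihilate some $e\in E$ form a set of dimension at most $D+J(B-1)<JB$. The closure of this set is invariant under rescaling rows. It therefore cannot contain all matrices whose rows sum to one, since rescalings of those matrices are dense. So a generic row-stochastic $q$ annihilates no element of $E$. Fix such a $q$. Part 2 is immediate.

If $\|y\|\le C(1+\|qy\|)$ failed on $X$ for every $C$, there would be $y_i\in X$ with $\|y_i\|\to\infty$ and $qy_i/\|y_i\|\to0$. A limit point of $y_i/\|y_i\|$ would be an element of $E$ annihilated by $q$. This proves part 1, and (R2) for $\Gamma$ follows.

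Finally, $q$ is injective on the tangent space at $y_1$, and hence on a Euclidean neighborhood $U$ of $y_1$ in $X$. It is proper on $X$, and $y_1$ is alone in its fiber. So every point of $X$ whose image is close to $qy_1$ lies in $U$. Thus all points in a smaller neighborhood of $y_1$ are alone in their fibers. That neighborhood is Zariski dense in $X$, so (F3) gives $\mathbb C(\Gamma)=\mathbb C(\Gamma^\circ)=\mathbb C(t)$. This is (R1). ∎
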